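\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\GL}{GL}

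\begin{document}
\title[Classification over fields]{Classification of pseudo $H$-type algebras
over fields and of their rational structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B30; Secondary 11E88, 16W10, 22E25, 22E40}
\keywords{Pseudo $H$-type algebra, Clifford module, algebra with involution,
rational structure, commensurability of lattices}

\begin{abstract}
We classify the forms of pseudo $H$-type Lie algebras over any field of
characteristic different from two. The invariants are the similarity class of a
quadratic form, a central simple algebra with involution and, if the centre has
dimension $2$ modulo $4$, a class in an explicit group of norms. Over $\R$ this
recovers the classification of Furutani and Markina. Over $\Q$ it classifies the
rational structures on every pseudo $H$-type algebra $\n_{r,s}(U)$, hence the
lattices of the corresponding group up to abstract commensurability. There is
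either one commensurability class or infinitely many, and we list the groups with
one class.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the isomorphism problem for 2-step nilpotent Lie algebras built
from Clifford modules. Let $U$ be a module of the Clifford algebra $\Cl_{r,s}$, with
generators acting by operators $J_v$, $v\in\R^{r,s}$, such that
$J_v^2=-\la v,v\ra\Id$. The module is \emph{admissible} if it carries a
non-degenerate symmetric form for which all $J_v$ are skew. The rule
$\la v,[x,y]\ra=\la J_vx,y\ra$ then makes $U\oplus\R^{r,s}$ into the \emph{pseudo
$H$-type Lie algebra} $\n_{r,s}(U)$. These algebras are due to Kaplan~\cite{Ka} for
$s=0$ and to Ciatti~\cite{Ci} in general. We write $G_{r,s}(U)$ for the simply
connected Lie group.

Furutani and Markina classified the real algebras $\n_{r,s}(U)$ in~\cite{FM1,FM2}
and found their automorphism groups in~\cite{FM3}. Each of these algebras has a
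\emph{rational structure}, that is, a Lie algebra $\m$ over $\Q$ with
$\m\otimes\R\cong\n_{r,s}(U)$, see~\cite{CD,FM}. By Mal'cev's theory, isomorphism
classes of rational structures correspond to abstract commensurability classes of
lattices in $G_{r,s}(U)$, see~\cite[Chapter II]{Ra}. The closest work on their
classification known to us is~\cite{FM4}. It treats invariant orthonormal integral
structures, for minimal modules and $r+s\le16$, and leaves the classification of
rational structures open. The answer is known for Heisenberg algebras and in some low
dimensions, for instance for the six-dimensional algebra $\n_{1,1}$, see~\cite{La}.

We extend the classification of~\cite{FM2} from $\R$ to every field $k$ with
$\operatorname{char}k\ne2$. It covers all Lie algebras that become of $H$-type over
an extension of $k$, whether or not they have an admissible scalar product over $k$.
The bracket alone determines a quadratic form $q$ up to a scalar, an action of the
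even Clifford algebra of $q$ on $U$, and an involution $\sigma$ on the commutant $B$
of this action. We determine which pairs $(q,(B,\sigma))$ occur and which Lie
algebras share the same pair.

For rational structures on a given $\n_{r,s}(U)$, the pair $(B,\sigma)$ alone is a
complete invariant, with one family of exceptions: $(r,s)\equiv(1,5)$ or $(5,1)$
modulo $8$ and $\deg B\equiv2\pmod4$. There a pair corresponds to one or two rational
structures, and we give a criterion that decides which. For
$r+s\equiv0,1,2,3,4\pmod8$ we turn the answer into lists of integers and primes. For
the other residues it is given in general by algebras with orthogonal involution. We
also find all groups $G_{r,s}(U)$ whose lattices are mutually commensurable, and we
show that the Hasse principle fails for rational structures on $\n_{5,1}$. Over $\R$
we reprove the main theorems of~\cite{FM2} and amend its comparison of $\n_{r,s}$ with
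$\n_{s,r}$.

Several ingredients are classical. Normalising one member of a Clifford family goes
back to Hurwitz, and hermitian modules over Clifford algebras are used systematically
in~\cite{Sh}. The link between linear matrix factorisations of quadrics and Clifford
modules is in~\cite{BEH}. A power of $q$ is, up to a scalar, the Pfaffian invariant
of Scheuneman~\cite{Sc}. Real and complex equivariant brackets on spinors were
determined in~\cite{AC}, and the symmetric form used in Section~\ref{sec:real} is of
the kind considered in~\cite{Co}. For algebras with involution we rely
on~\cite{KMRT}.

Section~\ref{sec:cliff} deals with Clifford algebras and the modules that replace
admissible ones. Section~\ref{sec:lie} describes the Lie algebras and their
isomorphisms. The main results are Theorems~\ref{th:field}--\ref{th:one} in
Section~\ref{sec:class}, and the lists of rational structures are in
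Table~\ref{t:final}.

\section{Clifford algebras and Clifford families}\label{sec:cliff}

Throughout, $k$ is a field of characteristic different from $2$ and $(V,q)$ is a
non-degenerate quadratic space over $k$ of dimension $m\ge2$. All modules are finite
dimensional. We write $\Int(u)$ for the map $a\mapsto uau^{-1}$.

\subsection{Even Clifford algebras}

Let $C=C_0\oplus C_1$ be the Clifford algebra with relations $v^2=q(v)$, and let
$a\mapsto a^t$ be its involution fixing $V$. We recall some facts
from~\cite[\S8]{KMRT} and~\cite[Chapter V]{Lam}.

Let $K$ be the centre of $C_0$. For odd $m$ we have $K=k$, and we put $\iota=\Id$.
For even $m$ we have $K=k[X]/(X^2-d)$ with $d=(-1)^{m/2}\det q$; then $\iota$ denotes
the non-trivial automorphism of $K$ and $N$ its norm. In both cases $zv=v\,\iota(z)$
for $z\in K$, $v\in V$. The map $t$ acts on $K$ as $\iota$ if $m\equiv2\pmod4$, and
trivially otherwise.

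The algebra $C_0$ is central simple over $K$, of degree $2^{\lfloor(m-1)/2\rfloor}$,
and its Brauer class has order at most two. If $K=k\times k$, a central simple
$K$-algebra means a product of two central simple $k$-algebras of equal degree. An
involution is \emph{unitary} if it is non-trivial on $K$, and \emph{orthogonal} or
\emph{symplectic} if it is so on each simple factor.

Fix $e\in V$ with $q(e)\neq0$ and define an involution of $C_0$ by
$\tau(a)=e^{-1}a^te$. Let $F$ be the subalgebra of $K$ fixed by $\tau$. Thus $F=K$
if $m\equiv2\pmod4$, and $F=k$ otherwise.

\begin{lemma}\label{lem:type}
The involution $\tau$ is orthogonal for $m\equiv1,2,3$, unitary for $m\equiv0,4$, and
symplectic for $m\equiv5,6,7\pmod8$.
\end{lemma}

\begin{proof}
The unitary case is the case $F\ne K$. Let $e,w_1,\dots,w_{m-1}$ be an orthogonal
basis. The elements $e^{-1}w_i$ anticommute, generate $C_0$ and are fixed by $\tau$.
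Hence the dimensions of the symmetric and skew parts of $C_0$ differ by
\[
\sum_{j}\binom{m-1}{j}(-1)^{j(j-1)/2}=2^{m/2}\cos\frac{(m-2)\pi}{4}.
\]
The sign of this number gives the type. If $K=k\times k$, both factors have the same
type, since $\Int(e)$ interchanges them and commutes with $\tau$.
\end{proof}

\subsection{Similitudes}

A \emph{similitude} with multiplier $\mu\in k^\times$ is a map $g\in\GL(V)$ with
$q\circ g=\mu q$. The multipliers form a group $G(q)\supset k^{\times2}$. A similitude
induces an automorphism $g_0$ of $C_0$ by $g_0(vw)=\mu^{-1}g(v)g(w)$, and it is called
\emph{proper} if $g_0$ is trivial on $K$. Put $\rho(v)=eve^{-1}$ for even $m$ and
$\rho=\Id$ for odd $m$. Then $\rho$ is an isometry and $\rho_0$ acts on $K$ as
$\iota$. So every similitude is $jg$ with $j\in\{\Id,\rho\}$ and $g$ proper. Define
\[
\Lambda(q)=\begin{cases}
k^\times,& m\not\equiv2\pmod4,\\
\{z\in K^\times\mid N(z)\in G(q)\},& m\equiv2\pmod4.
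\end{cases}
\]
The next lemma is a variant of the computations with the extended Clifford group
in~\cite[\S13]{KMRT}.

\begin{lemma}\label{lem:sim}
Let $g$ be a proper similitude with multiplier $\mu$. There are $u\in C_0^\times$ and
$z\in\Lambda(q)$ such that $u^tg(v)u=vz$ for all $v\in V$. If $m\equiv2\pmod4$, then
$N(z)\in\mu k^{\times2}$.
\end{lemma}

\begin{proof}
By the Skolem--Noether theorem $g_0=\Int(u)$. Put $y_v=u^{-1}g(v)u$. Then
$y_vy_w=\mu vw$, so $y_v=vz_1$ with $z_1=\mu ey_e^{-1}\in C_0^\times$, and
$z_1wz_1=\mu w$ for all $w\in V$. It follows that $z_1vw=\mu vz_1^{-1}w=vwz_1$.
Thus $z_1\in K^\times$ and $z_1\iota(z_1)=\mu$.

Since $g_0$ commutes with $t$, the element $\nu=u^tu$ lies in $K^\times$. We get
$u^tg(v)u=\nu vz_1=vz$ with $z=\iota(\nu)z_1$. The left side is fixed by $t$, so
$z^te=ez$, that is, $z\in F$. If $m\equiv2\pmod4$, then $\nu^t=\nu$ gives $\nu\in k$,
and $N(z)=\nu^2\mu$.
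\end{proof}

In particular $G(q)\subset N(K^\times)$ when $m\equiv2\pmod4$.

\subsection{Clifford families}

Let $U\neq0$ be a vector space with alternating forms $\omega_v$ depending linearly
on $v\in V$. We regard $\omega_v$ also as the map $x\mapsto\omega_v(x,\cdot)$ from $U$
to $U^*$. Suppose that there are linear maps $\eta_v\colon U^*\to U$, depending
linearly on $v$, with
\begin{equation}\label{eq:mf}
\eta_v\omega_v=q(v)\Id_U,\qquad v\in V.
\end{equation}
By polarisation this is an identity of polynomials in $v$. Hence
$\eta_v=q(v)\omega_v^{-1}$ generically, so $\eta_v$ is unique and skew, and
$\omega_v\eta_v=q(v)\Id$.

Let $v$ act by $\omega_v$ on $U$ and by $\eta_v$ on $U^*$. Then $U\oplus U^*$ is a
graded $C$-module, and $U$ is a $C_0$-module. For $c\in C_1$ put
$\omega_c(x,y)=(cx)(y)$. Each $v\in V$ is self-adjoint for the alternating form
$((x,\xi),(y,\zeta))\mapsto\xi(y)-\zeta(x)$ on $U\oplus U^*$. Therefore
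\begin{equation}\label{eq:rules}
\omega_c(a_1x,a_2y)=\omega_{a_2^tca_1}(x,y),\qquad
\omega_{c^t}(x,y)=-\omega_c(y,x)
\end{equation}
for $a_1,a_2\in C_0$ and $c\in C_1$.

\begin{definition}
We call $\omega$ a \emph{Clifford family} over $(V,q)$ if~\eqref{eq:mf} holds and $U$
is free over $K$. An \emph{equivalence} $\omega\simeq\omega'$ is a linear bijection
$T\colon U\to U'$ with $\omega'_v(Tx,Ty)=\omega_v(x,y)$ for all $v,x,y$.
\end{definition}

Freeness is automatic if $K$ is a field, and it makes $U$ a faithful $C_0$-module.
An equivalence is $C_0$-linear. Rescaling $q$ changes neither the set of Clifford
families nor the image of $C_0$ in $\End(U)$.

\begin{lemma}\label{lem:onee}
Let $U\ne0$ be a $C_0$-module, free over $K$. The map $\omega\mapsto\omega_e$ is a
bijection from the Clifford families inducing this module structure to the
non-degenerate alternating forms $\beta$ on $U$ with
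$\beta(x,ay)=\beta(\tau(a)x,y)$ for all $a\in C_0$.
\end{lemma}

\begin{proof}
By~\eqref{eq:rules}, $\beta=\omega_e$ has this property and
$\omega_v(x,y)=\beta(e^{-1}vx,y)$. Conversely, this formula defines alternating forms,
because $\tau$ fixes $e^{-1}v$. The maps $\eta_v=(ve)\circ\beta^{-1}$ satisfy
$\eta_v\omega_w=vw$.
\end{proof}

For $z\in F^\times$ and a similitude $g$ we obtain new Clifford families
\[
(z\omega)_v(x,y)=\omega_v(zx,y),\qquad (g^*\omega)_v=\omega_{g(v)}.
\]
The first has the same module structure as $\omega$, and for the second it is twisted
by $g_0$. Multiplication by $z$ on $U$ shows that $z^2\omega\simeq\omega$.

\subsection{The algebra with involution}

For a Clifford family $\omega$ let $B=\End_{C_0}(U)$, and let $\sigma$ be the
involution of $B$ adjoint to $\omega_e$. By~\eqref{eq:rules},
$\omega_c(bx,y)=\omega_c(x,\sigma(b)y)$ for every $c\in C_1$, so $\sigma$ does not
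depend on $e$. The families $z\omega$ and $g^*\omega$ have the same $k$-algebra with
involution $(B,\sigma)$. We write $n$ for the degree of $B$ over $K$, so that
\[
\dim U=2^{\lfloor m/2\rfloor}n.
\]

\begin{definition}
A $k$-algebra with involution $(B,\sigma)$ is \emph{compatible} with $q$ if $B$ is
central simple over $K$, is Brauer equivalent to $C_0$, and $\sigma$ is symplectic for
$m\equiv1,2,3$, unitary for $m\equiv0,4$, and orthogonal for $m\equiv5,6,7\pmod8$.
\end{definition}

\begin{lemma}\label{lem:morita}
\begin{itemize}
\item[(1)] The pairs attached to Clifford families over $(V,q)$ are, up to
isomorphism, exactly the pairs compatible with $q$.
\item[(2)] Let $\omega,\omega'$ be Clifford families over $(V,q)$. The
$k$-isomorphisms $\phi\colon(B,\sigma)\to(B',\sigma')$ are exactly the maps $\Int(T)$,
where $T\colon U\to U'$ is a linear bijection with
\begin{equation}\label{eq:T}
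\omega'_{j(v)}(Tx,Ty)=\omega_v(zx,y)
\end{equation}
for some $j\in\{\Id,\rho\}$ and $z\in F^\times$. The map $\phi$ determines $j$, and it
determines $T$ up to a factor in $K^\times$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The double centraliser theorem gives $\End_K(U)=C_0\otimes_KB$. Thus $B$ is
central simple and $[B]=-[C_0]=[C_0]$. Write $\omega_e=\Tr_{K/k}\circ h$, where the
$K$-valued form $h$ is alternating if $F=K$ and skew-hermitian otherwise. Its adjoint
involution $\tau\otimes\sigma$ is symplectic or unitary, respectively. A tensor
product of two involutions of the first kind is symplectic exactly when their types
differ~\cite[(2.23)]{KMRT}. So Lemma~\ref{lem:type} gives the type of $\sigma$.

Conversely, for a compatible pair we have $C_0\otimes_KB\cong\End_K(U)$ with $U$ free
over $K$, and $\tau\otimes\sigma$ is adjoint to a form $h$ as above. Apply
Lemma~\ref{lem:onee} to $\Tr_{K/k}\circ h$.

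(2) An equivalence $T\colon z\omega\to j^*\omega'$ clearly induces an isomorphism,
which acts on $K$ as $j_0$. Given $\phi$, replace $\omega'$ by $\rho^*\omega'$ if
necessary, so that $\phi$ is $K$-linear. Then
$\Id\otimes\phi\colon\End_K(U)\to\End_K(U')$ equals $\Int(T)$ for a $K$-linear
bijection $T$, unique up to $K^\times$. This $T$ is $C_0$-linear. The forms
$\omega'_e(Tx,Ty)$ and $\omega_e(x,y)$ induce the same involution on $\End_K(U)$, so
the first equals $\omega_e(zx,y)$ with $z\in K^\times$. Both are alternating, hence
$\tau(z)=z$. Now~\eqref{eq:T} follows from Lemma~\ref{lem:onee}.
\end{proof}

\section{Lie algebras of Clifford type}\label{sec:lie}

\subsection{Definition and descent}

\begin{definition}
For a Clifford family $\omega$ let $\n(\omega)=U\oplus V^*$, where $V^*$ is central and
$[x,y](v)=\omega_v(x,y)$ for $x,y\in U$. A Lie algebra isomorphic to some $\n(\omega)$
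is said to be of \emph{Clifford type}.
\end{definition}

The form $\omega_e$ is non-degenerate, and $v\mapsto\omega_v$ is injective because $U$
is faithful. Hence $V^*$ is both the centre and the derived algebra of $\n(\omega)$.

\begin{example}\label{ex:H}
Let $U$ be an admissible module, over $\R$ or over any $k$, and put
$q(v)=\la v,v\ra$ and $\omega_v(x,y)=\la J_vx,y\ra$. Identify $U^*$ with $U$ by the
scalar product. Then~\eqref{eq:mf} holds with $\eta_v=-J_v$, and $vw\in C_0$ acts as
$-J_vJ_w$. The bijection $J_e$ is $\iota$-semilinear, so $U$ is free over $K$. Thus
$\n_{r,s}(U)=\n(\omega)$. For even $m$, the relation $J_eJ_vJ_e^{-1}=J_{\rho(v)}$ gives
\begin{equation}\label{eq:Je}
\omega_{\rho(v)}(J_ex,J_ey)=\la e,e\ra\,\omega_v(x,y).
\end{equation}
\end{example}

\begin{lemma}\label{lem:descent}
\begin{itemize}
\item[(1)] Let $\omega$ be a Clifford family. If a linear map $\eta'$ and a quadratic
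form $q'$ satisfy $\eta'_v\omega_v=q'(v)\Id$, then $(\eta',q')$ is a scalar multiple
of $(\eta,q)$.
\item[(2)] A Lie algebra $\m$ over $k$ is of Clifford type if $\m\otimes k'$ is of
Clifford type for some field extension $k'/k$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) We may assume $k$ algebraically closed. Computing $\eta'\omega\eta$ in two ways
gives $q\eta'=q'\eta$, so it suffices to prove that $q$ divides $q'$. Otherwise, as $q$
is square-free, some irreducible factor $\ell$ of $q$ divides all entries of $\eta$.
Then $\ell$ is linear, $\eta=\ell\eta_0$, $q=\ell\ell'$, and
$\eta_0\omega_v=\ell'(v)\Id$. So $\eta_0$ is invertible and $\omega_v=0$ on
$\ker\ell'\neq0$. This contradicts the injectivity of $v\mapsto\omega_v$.

(2) The centre of $\m$ equals its derived algebra, so $\m$ is given by a linear family
$\omega$ of alternating forms. The equation in (1) is a system of linear equations
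over $k$ for $(\eta',q')$. Over $k'$ its solutions form a line, spanned by a pair with
non-degenerate quadratic form. Hence the same holds over $k$. Freeness over $K$ can be
tested over $k'$.
\end{proof}

Thus every form of a pseudo $H$-type algebra with $m\ge2$ is of Clifford type. For
$m=1$ one has the Heisenberg algebra, which has a single form over every field.

\subsection{Isomorphisms}

\begin{proposition}\label{prop:iso}
Isomorphic Lie algebras of Clifford type have similar quadratic forms. If $\omega$
and $\omega'$ are Clifford families over the same $(V,q)$, then
$\n(\omega)\cong\n(\omega')$ if and only if $j^*\omega'\simeq z\omega$ for some
$j\in\{\Id,\rho\}$ and $z\in\Lambda(q)$.
\end{proposition}

\begin{proof}
Pass to the centres and to the quotients by the centres. We see that
$\n(\omega)\cong\n(\omega')$ if and only if there are linear bijections $T$ and $g$
with $\omega'_{g(v)}(Tx,Ty)=\omega_v(x,y)$. By Lemma~\ref{lem:descent}(1), such a $g$
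carries one quadratic form to a multiple of the other.

If $g$ is a proper similitude of $q$, then Lemma~\ref{lem:sim} and~\eqref{eq:rules}
give $\omega_{g(v)}(ux,uy)=\omega_v(zx,y)$. That is,
\begin{equation}\label{eq:gz}
g^*\omega\simeq z\omega\quad\text{for every Clifford family }\omega,
\end{equation}
with $z\in\Lambda(q)$ depending only on $g$. Since $(jg)^*\omega'=g^*(j^*\omega')$,
the condition is necessary.

For sufficiency we show that $\n(z\omega)\cong\n(\omega)$ for each $z\in\Lambda(q)$.
If $z\in k^\times$, take $g=z\Id$. Let $m\equiv2\pmod4$, and choose a proper similitude
$g$ with multiplier $N(z)$. By Lemma~\ref{lem:sim}, $g^*\omega\simeq z'\omega$ with
$N(z')=\nu^2N(z)$ and $\nu\in k^\times$. Hilbert's Theorem 90 gives
$\nu z/z'=z_0/\iota(z_0)=z_0^2/N(z_0)$ for some $z_0\in K^\times$. So
$z=\lambda z_0^2z'$ with $\lambda\in k^\times$, and
$z\omega\simeq\lambda z'\omega\simeq(\lambda g)^*\omega$.
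\end{proof}

\subsection{Automorphisms of $(B,\sigma)$}\label{sec:chi}

Let $m\equiv2\pmod4$. For $\phi\in\Aut_k(B,\sigma)$ choose $T,j,z$ as
in~\eqref{eq:T} with $\omega'=\omega$, and put
\[
\chi(\phi)=N(z)\in k^\times/k^{\times2}.
\]
Changing $T$ multiplies $z$ by a square, so $\chi$ is well defined. Composing two maps
$T$ replaces $z_1,z_2$ by $z_1z_2$ or $\iota(z_1)z_2$, so $\chi$ is a homomorphism.
Replacing $\omega$ by $z_0\omega$ multiplies $z$ by $1$ or by $\iota(z_0)/z_0$, so it
does not change $\chi$. Clearly $\chi$ commutes with extension of scalars.

The $K$-linear automorphisms are the maps $\Int(b)$, where $b\in B$ is a
\emph{similitude}, that is, its multiplier $\sigma(b)b$ lies in $K^\times$. For these,
\begin{equation}\label{eq:chi}
\chi(\Int(b))=N(\sigma(b)b).
\end{equation}

\section{Classification}\label{sec:class}

\subsection{Statements of the main results}

\begin{theorem}\label{th:field}
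Let $\operatorname{char}k\ne2$ and $m\ge2$. To the isomorphism class of a Lie algebra
of Clifford type over $k$ with $m$-dimensional centre, assign the similarity class of
$q$ and the $k$-isomorphism class of $(B,\sigma)$.
\begin{itemize}
\item[(1)] This map is well defined, and its image consists of all $q$ and
$(B,\sigma)$ that are compatible.
\item[(2)] If $m\not\equiv2\pmod4$, the map is injective.
\item[(3)] If $m\equiv2\pmod4$, the fibre containing $\n(\omega)$ consists of the
algebras $\n(z\omega)$, $z\in K^\times$. The rule $\n(z\omega)\mapsto N(z)$ is a
bijection of this fibre onto the group
\[
N(K^\times)\big/\,G(q)\,\chi\big(\Aut_k(B,\sigma)\big).
\]
\end{itemize}
\end{theorem}

Let $e_1,\dots,e_r$ be the positive vectors of the standard basis of $\R^{r,s}$. For
$r\equiv3\pmod4$ the form $\la J_{e_1}\cdots J_{e_r}x,y\ra$ on an admissible module
$U$ is symmetric. Let $\ind U$ be the absolute value of its signature, that is, of the
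number of positive squares minus the number of negative ones. For
$r\not\equiv3\pmod4$ put $\ind U=0$.

\begin{theorem}\label{th:real}
The real Lie algebras $\n_{r,s}(U)$ and $\n_{r',s'}(U')$ are isomorphic if and only if
$\dim U=\dim U'$ and one of the following holds:
\begin{itemize}
\item[(1)] $(r',s')=(r,s)$ and $\ind U=\ind U'$;
\item[(2)] $(r',s')=(s,r)$ and $\ind U=\ind U'=0$.
\end{itemize}
\end{theorem}

Now fix $\n=\n_{r,s}(U)$ with $m=r+s\ge2$. Let $(B_\infty,\sigma_\infty)$ be its
algebra with involution, of degree $n=2^{-\lfloor m/2\rfloor}\dim U$; it is described
in Section~\ref{sec:real}. Denote by $\mathcal A(\n)$ the set of isomorphism classes
of $\Q$-algebras with involution $(B,\sigma)$ such that
\begin{itemize}
\item[(a)] $(B,\sigma)\otimes\R\cong(B_\infty,\sigma_\infty)$;
\item[(b)] over its centre $K$, the algebra $B$ is Brauer equivalent to $D\otimes K$
for a quaternion algebra $D$ over $\Q$, with $D$ split if $m=2$.
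\end{itemize}

\begin{theorem}\label{th:rational}
The assignment $\m\mapsto(B,\sigma)$ maps the set of isomorphism classes of rational
structures on $\n$ onto $\mathcal A(\n)$. It is a bijection unless
\begin{equation}\label{eq:exc}
(r,s)\equiv(1,5)\ \text{or}\ (5,1)\pmod8\qquad\text{and}\qquad n\equiv2\pmod4.
\end{equation}
In the case~\eqref{eq:exc}, let $L$ be the centre of the Clifford algebra of
$(B,\sigma)$, a four-dimensional $\Q$-algebra. The fibre over $(B,\sigma)$ has one
element if some $\Q$-automorphism of $(B,\sigma)$ acts on the vector space $L$ with
determinant $-1$, and two elements otherwise.
\end{theorem}

\begin{theorem}\label{th:one}
All lattices of $G_{r,s}(U)$ are abstractly commensurable if and only if either
$r+s=1$, or $(r,s)\equiv(7,0)$ or $(3,4)\pmod8$ and $U$ is irreducible. In every other
case there are infinitely many commensurability classes.
\end{theorem}

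\subsection{Proof of Theorem~\ref{th:field}}

Algebras with similar quadratic forms can be given by families over the same $(V,q)$.
Part (1) therefore follows from Proposition~\ref{prop:iso} and
Lemma~\ref{lem:morita}.

Suppose that $\omega$ and $\omega'$ have isomorphic pairs $(B,\sigma)$. By
Lemma~\ref{lem:morita}(2), $j^*\omega'\simeq z\omega$ with $z\in F^\times$, so
$\n(\omega')\cong\n(z\omega)$. If $m\not\equiv2\pmod4$, then $F^\times=\Lambda(q)$, and
(2) follows from Proposition~\ref{prop:iso}.

Let $m\equiv2\pmod4$. By the same proposition, $\n(z\omega)\cong\n(z'\omega)$ if and
only if $z'/z\in z_0\Lambda(q)$ for some $z_0\in K^\times$ such that
$j^*(z\omega)\simeq z_0z\omega$ for some $j$. By Section~\ref{sec:chi}, the norms of
these elements $z_0$ fill exactly the image of $\chi$. As $\Lambda(q)$ is the preimage
of $G(q)$ under $N$, this proves (3).\qed

\subsection{Proof of Theorem~\ref{th:real}}\label{sec:real}

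We may assume $m\ge2$. By Proposition~\ref{prop:iso}, an isomorphism forces
$\{r,s\}=\{r',s'\}$. The algebra $C_0$, and hence $B_\infty$, is a matrix algebra over
\[
\R\times\R,\quad \R,\quad \C,\quad \HH,\quad \HH\times\HH
\qquad\text{for}\quad r-s\equiv0,\ \pm1,\ \pm2,\ \pm3,\ 4\pmod8,
\]
respectively. For even $m$ we have $G(q)=\R^\times$ if $r=s$, and $G(q)=\R_{>0}$
otherwise.

{\sc Case $r,s\not\equiv3\pmod4$.} Adding $4$ to $r$ or to $s$ interchanges $\R$ with
$\HH$, and symplectic with orthogonal. Inspecting $0\le r,s\le2$, we find that
$\sigma_\infty$ is unitary with centre $\R\times\R$, or is on each factor symplectic
over $\R$ or $\C$, or orthogonal over $\HH$ or $\C$. The corresponding forms are
classified by their rank. So $(B_\infty,\sigma_\infty)$ depends only on $n$, and for
$m\equiv2\pmod4$ every element of $K^\times$ is the multiplier of a similitude. By
Theorem~\ref{th:field} and~\eqref{eq:chi}, the Lie algebra depends only on
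$\{r,s\}$ and $\dim U$.

{\sc Case $r\equiv3$ or $s\equiv3\pmod4$.} Choose the sign of $q$ so that its signature
is $(r_0,s_0)$ with $r_0\equiv3\pmod4$. Take an orthonormal basis for $q$, let $c$ be
the product of its positive vectors, and let $e$ be one of them. Then $c^t=-c$ and
$ec=ce$.

For any Clifford family, the form $\omega_c$ is symmetric and non-degenerate
by~\eqref{eq:rules}. Together with the module it determines $\omega$, because
$C_1=cC_0$. Its adjoint involution on $C_0$ is $a\mapsto c^{-1}a^tc$. This involution
sends each basis monomial to its inverse, so it is positive. By Sylvester's law over
$\R$, $\C$ and $\HH$, the family is classified by $\dim U$ and the signatures of
$\omega_c$ on the isotypic components of $U$. There is one signature $\kappa$ if
$s_0\not\equiv3\pmod4$, and there are two, $\kappa_1$ and $\kappa_2$, if
$s_0\equiv3\pmod4$.

The operation $\rho^*$ preserves $\omega_c$ and interchanges the two components, if
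there are two. Multiplication by $z$ multiplies each signature by the sign of the
corresponding component of $z$. By Proposition~\ref{prop:iso}, the Lie algebra is
therefore classified by $\dim U$ together with $|\kappa|$, or together with
$(\kappa_1,\kappa_2)$ up to order and a common sign. If $r_0=s_0$, the two signs may
also be changed separately.

It remains to compute these numbers for $\n_{r,s}(U)$. Up to sign, $\omega_c$ is
$\la Px,y\ra$, where $P$ is the product of the operators $J_v$ over the factors $v$ of
$c$. The operator $J_e$ commutes with $P$, multiplies $\omega_c$ by $\la e,e\ra$, and
interchanges the two components, if there are two.
\begin{itemize}
\item If $q(v)=\la v,v\ra$, then $\la e,e\ra=1$. So $|\kappa|=\ind U$, or
$\kappa_1=\kappa_2=\pm\frac12\ind U$.
\item If $q(v)=-\la v,v\ra$, then $\la e,e\ra=-1$. So $\kappa=0=\ind U$, or
$\kappa_1=-\kappa_2$. In the latter case $e_1\cdots e_r$ is, up to sign, $c$ times the
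volume element, which acts by opposite signs on the two components. Hence
$\ind U=|\kappa_1-\kappa_2|=2|\kappa_1|$.
\end{itemize}
Comparing these values proves the theorem.\qed

\medskip
In the second case $\sigma_\infty$ is adjoint to $\omega_c$. So on each simple factor it
is adjoint to a hermitian form over $\R$, $\C$ or $\HH$, with $p_+$ positive and $p_-$
negative squares, where $|p_+-p_-|/(p_++p_-)=\ind U/\dim U$.

Alternative (1) of Theorem~\ref{th:real} restates the main theorems
of~\cite[Section 4.1]{FM2}. Alternative (2) differs from Theorem 4.6.2 in the March
2017 version of~\cite{FM2}. For example, an algebra $\n_{0,3}(U')$ is isomorphic to the
algebra $\n_{3,0}(U)$ of the same dimension with $\ind U=0$, and not to the isotypic
one. Likewise $\n_{3,1}(U)\cong\n_{1,3}(U')$ whenever $\dim U=\dim U'$ and $\ind U=0$.

\subsection{Proof of Theorem~\ref{th:rational}}

Let $\gamma(q)$ be the Clifford invariant, that is, the Brauer class of $C_0$ for odd
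$m$ and of $C$ for even $m$. We use the following known facts.
\begin{itemize}
\item[(F1)] One has $[C_0]=\gamma(q)\otimes K$. For odd $m$,
$\gamma(\lambda q)=\gamma(q)$. For even $m$,
$\gamma(\lambda q)=\gamma(q)+(\lambda,d)$; the classes split by $K$ are the quaternion
classes $(\lambda,d)$, and $(\lambda,d)=0$ if and only if $\lambda\in N(K^\times)$.
See~\cite[Chapters III and V]{Lam}.
\item[(F2)] Rational quadratic forms are classified by dimension, determinant,
Clifford invariant and signature. In dimension at least $3$, any determinant and any
Brauer class of order at most $2$ occur with a given signature, provided that they
agree with it over $\R$. Such Brauer classes are classes of quaternion algebras.
See~\cite[Chapter IV]{Se} and~\cite[Chapters V and VI]{Lam}.
\item[(F3)] If $H$ is a connected linear algebraic group over $\Q$, then $H(\Q)$ is
dense in $H(\R)$, see~\cite[Theorem 7.7]{PR}.
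\item[(F4)] Let $\sigma$ be orthogonal of even degree $n$. A similitude $b$ with
multiplier $\mu$ has $\Nrd b=\pm\mu^{n/2}$, and it is called \emph{proper} if the sign
is $+$. This holds if and only if $b$ acts trivially on the centre of the Clifford
algebra of $\sigma$. For symplectic $\sigma$ we call all similitudes proper. In both
cases the proper similitudes form a connected algebraic group.
See~\cite[\S\S12, 13, 23]{KMRT}.
\end{itemize}

\begin{lemma}\label{lem:Q}
Let $q$ be a rational quadratic form of signature $(r,s)$ and dimension $m\geq2$.
\begin{itemize}
\item[(1)] If $q'$ has signature $(r,s)$ or $(s,r)$ and $C_0(q')\cong C_0(q)$, then
$q'$ is similar to $q$.
\item[(2)] Let $m$ be even. Then $G(q)=N(K^\times)$ if $r=s$, and
$G(q)=N(K^\times)\cap\Q_{>0}$ if $r\ne s$.
\end{itemize}
\end{lemma}

\begin{proof}
For odd $m$, scale $q$ by $\pm1$ to match the signatures, and then by a positive
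number to match the determinants. Now (F1) and (F2) give (1).

Let $m$ be even. The centres are isomorphic, so the determinants agree. Composing with
$\Int(e)$ if necessary, we may take the isomorphism of even Clifford algebras to be
$K$-linear. By (F1) we can then scale $q$ so that $\gamma(q)=\gamma(q')$. If the
signatures now differ, then $q'\cong-q$ over $\R$. Thus $(-1,d)$ splits over $\R$ and
$d>0$. The form $-dq$ has the signature of $q'$, and it has the same Clifford invariant
because $(-d,d)=0$. This proves (1). Part (2) follows by applying (F1) and (F2) to $q$
and $\lambda q$.
\end{proof}

Let $I$ be the fundamental ideal of the Witt ring of $k$. If $I^3=0$, quadratic forms
are classified by dimension, determinant and Clifford invariant~\cite{EL}. The proof
above then applies with all signatures omitted, and Theorem~\ref{th:field} yields the
following.

\begin{corollary}\label{cor:padic}
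If $I^3=0$, for instance if $k$ is finite, $p$-adic or a totally imaginary number
field, then a Lie algebra of Clifford type over $k$ is determined by $m$ and
$(B,\sigma)$.
\end{corollary}

We now prove Theorem~\ref{th:rational}. A rational structure on $\n$ is of Clifford
type by Lemma~\ref{lem:descent}. Its pair lies in $\mathcal A(\n)$ by (F1), (F2) and
the equality $C_0=K$ for $m=2$.

{\sc Surjectivity.} Let $(B,\sigma)\in\mathcal A(\n)$. We first find $q$ of signature
$(r,s)$ such that $C_0(q)$ has centre $K$ and class $[D\otimes K]$. For $m=2$ take
$q=\pm N$. For $m\ge3$ use (F2). If $m$ is odd, prescribe $\det q=(-1)^s$ and
$\gamma(q)=[D]$. If $m$ is even, prescribe the determinant given by $K$, and take
$\gamma(q)=[D]$ or $[D]+(-1,d)$. By condition (a), the first choice agrees with the
signature if $d>0$, and one of the two does if $d<0$.

By (a), $\sigma$ has the type required for compatibility. So Theorem~\ref{th:field}
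gives a family $\omega$ over $q$ with pair $(B,\sigma)$. Apply the same theorem over
$\R$. If $m\not\equiv2\pmod4$, then $\n(\omega)\otimes\R\cong\n$. Otherwise
$\n(z\omega)\otimes\R\cong\n$ for some $z\in(K\otimes\R)^\times$. Only the sign of
$N(z)$ matters, so we may take $z\in K^\times$.

{\sc Fibres.} Two rational structures with isomorphic pairs have isomorphic even
Clifford algebras, hence similar quadratic forms by Lemma~\ref{lem:Q}(1). By
Theorem~\ref{th:field} and Lemma~\ref{lem:Q}(2), they are isomorphic except possibly
when
\[
m\equiv2\pmod4,\qquad K\otimes\R=\R\times\R,\qquad r\ne s.
\]
Assume these conditions. Both over $\Q$ and over $\R$, the sign identifies
$N(K^\times)/G(q)$ with $\{\pm1\}$. Let $\m=\n(\omega)$ be a rational structure on
$\n$. The only other candidate in its fibre is $\m'=\n(z\omega)$ with $N(z)<0$. Let
$\varepsilon$ be the sign of $\chi$ on $\Aut_\R(B_\infty,\sigma_\infty)$.
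Theorem~\ref{th:field}(3) says that
\begin{itemize}
\item $\m'\otimes\R\cong\n$ if and only if $\varepsilon$ is non-trivial;
\item $\m'\cong\m$ if and only if $\varepsilon$ is non-trivial on
$\Aut_\Q(B,\sigma)$.
\end{itemize}

Identify $\omega\otimes\R$ with the family of Example~\ref{ex:H}. By~\eqref{eq:Je},
$\phi_0=\Int(J_e)$ is an automorphism of order two that interchanges the two factors
of $(B_\infty,\sigma_\infty)$, and $\varepsilon(\phi_0)=1$. The real automorphism group
is generated by $\phi_0$ and the maps $\Int(b_1,b_2)$, where $b_i$ is a similitude of
the $i$-th factor with multiplier $\mu_i$. By~\eqref{eq:chi},
$\varepsilon(\Int(b_1,b_2))$ is the sign of $\mu_1\mu_2$. There are three cases.

{\sc Case 1: the factors have no negative multipliers.} Then $\varepsilon$ is trivial,
so $\m'$ is not a rational structure on $\n$, and the fibre has one element. This
includes all odd $n$, since $\mu_i^n=(\Nrd b_i)^2$.

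{\sc Case 2: some proper similitude of a factor has negative multiplier.} Let $H$ be
the restriction of scalars from $K$ to $\Q$ of the group of proper similitudes of
$(B,\sigma)$. It is connected by (F4). The open subset of $H(\R)$ where
$\mu_1\mu_2<0$ is non-empty, so it contains a rational point by (F3). Hence
$\m'\cong\m$, and the fibre again has one element.

{\sc Case 3: negative multipliers occur, but only for improper similitudes.} Then
$\sigma$ is orthogonal, so $m\equiv6\pmod8$. The factors are not $M_n(\R)$, because
there an improper similitude becomes proper after composition with a reflection. So
they are $M_{n/2}(\HH)$, and $r-s\equiv4\pmod8$.

For such a factor negative multipliers always occur, since skew-hermitian forms over
$\HH$ are classified by rank. Reduced norms are positive, so $b_i$ is proper if and
only if $\mu_i^{n/2}>0$. Thus Case 3 occurs exactly under condition~\eqref{eq:exc}, and
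then $b_i$ is improper if and only if $\mu_i<0$.

Write $L\otimes\R=L_1\times L_2$ according to the two factors. By (F4), $b_i$ acts on
the plane $L_i$ with determinant equal to the sign of $\mu_i$. The involution $\phi_0$
interchanges the two planes, so its determinant is $1$. Therefore
$\varepsilon(\phi)=\det(\phi|_{L\otimes\R})$ for all $\phi$. As $\varepsilon$ is
non-trivial, $\m'$ is a rational structure on $\n$. It is isomorphic to $\m$ exactly
when a rational automorphism has determinant $-1$ on $L$.\qed

\begin{example}[Failure of the Hasse principle]
Let $\n=\n_{5,1}(U)$ with $\dim U=16$, so that $n=2$. Put $K=\Q(\sqrt2)$ and
$B=(-1,-1)_K$, with standard generators $\mathbf i,\mathbf j$. Let
\[
a=\mathbf i+\mathbf j+(1+\sqrt2)\,\mathbf{ij},\qquad \sigma(x)=a\bar xa^{-1}.
\]
Then $\sigma$ is orthogonal, $(B,\sigma)\in\mathcal A(\n)$, and $L\cong K(a)$ with
$a^2=-(5+2\sqrt2)$. The norm of $a^2$ is $17$, which is not a square in $K$. So every
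automorphism of $L$ fixes $K$ pointwise and has determinant $1$ over $\Q$. By
Theorem~\ref{th:rational}, there are two non-isomorphic rational structures on $\n$
with the pair $(B,\sigma)$. They are isomorphic over $\R$, and over every $\Q_p$ by
Corollary~\ref{cor:padic}.
\end{example}

\subsection{Lists of rational structures and proof of Theorem~\ref{th:one}}

For even $m$ write $K=\Q[X]/(X^2-d)$, where $d$ is a square-free integer of sign
$(-1)^{(r-s)/2}$. For odd $m$ we have $K=\Q$, and we put $d=1$. If $d=1$, all primes
are regarded as split in $K$. Let $\Sigma$ be a finite set of primes that split in
$K$, subject to the following rules:
\begin{itemize}
\item if $d=1$, then $|\Sigma|$ is odd for $r-s\equiv3,4,5\pmod8$ and even otherwise;
\item if $m=2$ or $n$ is odd, then $\Sigma=\emptyset$.
\end{itemize}

\begin{lemma}\label{lem:dS}
The algebras $B$ that occur in $\mathcal A(\n)$ correspond bijectively to the pairs
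$(d,\Sigma)$, where $\Sigma$ is the set of split primes over which $B$ ramifies.
\end{lemma}

\begin{proof}
The local invariants of $D\otimes K$ vanish over non-split primes and equal those of
$D$ over split primes. At infinity they are fixed by (a). Thus $(d,\Sigma)$ determines
$B$, and the rules are necessary. Conversely, given $(d,\Sigma)$, there is a quaternion
algebra $D$ with the required invariants; for $d\ne1$ the parity of its ramification
set can be adjusted at an inert prime. Take $B=M_{n/2}(D)\otimes K$ for even $n$ and
$B=M_n(K)$ for odd $n$. Then $B\otimes\R\cong B_\infty$.

The algebra $B$ has an involution $\sigma_1$ of the same type as $\sigma_\infty$. So
$\sigma_\infty=\Int(u)\circ\sigma_1$ for an invertible $\sigma_1$-symmetric
$u\in B_\infty$. The set $\{bu\sigma_1(b)\mid b\in B_\infty^\times\}$ is open among
the symmetric elements, so it contains a rational element $u'$. Then
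$(B,\Int(u')\circ\sigma_1)\in\mathcal A(\n)$.
\end{proof}

\begin{theorem}\label{th:final}
In the cases of Table~\ref{t:final}, the isomorphism classes of rational structures on
$\n_{r,s}(U)$ correspond bijectively to the listed parameters. Here $\Theta$ runs over
the finite sets of even cardinality of primes that do not split in $K$.
\end{theorem}

\begin{table}[htbp]
\centering
\caption{Rational structures on $\n_{r,s}(U)$, where $m=r+s\ge2$}\label{t:final}
\begin{tabular}{|c|c|c|l|}
\hline
$m\bmod8$ & $\sigma$ & $n$ & parameters\\
\hline\hline
$1,3$ & symplectic & even & $\Sigma$\\ \hline
$2$ & symplectic & even & $(d,\Sigma)$\\ \hline
$0,4$ & unitary & odd & $d$\\ \hline
$0,4$ & unitary & even & $(d,\Sigma,\Theta)$\\ \hline
$6$ & orthogonal & $1$ & $d$\\ \hline
$5,7$ & orthogonal & $1$ & a single class\\ \hline
$5,7$ & orthogonal & odd, $\ge3$ & finite sets of primes of one fixed parity\\ \hline
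\end{tabular}
\end{table}

\begin{proof}
None of these cases satisfies~\eqref{eq:exc}. By Theorem~\ref{th:rational} and
Lemma~\ref{lem:dS}, we have to classify the involutions with property (a) on a fixed
algebra $B$.

{\sc Symplectic case.} We argue on each simple factor of $B$. The involution is
adjoint to an alternating form, or to a hermitian form over a quaternion division
algebra with its canonical involution. Over a number field the latter forms are
classified by rank and signatures~\cite[Chapter 10, \S1]{Sch}. Condition (a) fixes
each signature up to sign, because the simple factors of $(B_\infty,\sigma_\infty)$
are isomorphic. The signs can be changed by a scalar from $K$. So $\sigma$ is unique.

{\sc Unitary case.} If $d=1$, then $\sigma$ is the exchange involution and is unique.
Let $d\ne1$. Write $B=B_0\otimes K$ with $B_0=M_{n/2}(D)$ or $M_n(\Q)$. Let $\sigma_1$
be the tensor product of the conjugate transpose, or the transpose, with $\iota$. Every
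unitary involution is $\Int(u)\circ\sigma_1$ with $u$ symmetric and invertible. Two of
them are $K$-isomorphic if and only if the elements $u$ are congruent up to a rational
factor. By Landherr's theorem~\cite[Chapter 10, \S6]{Sch}, the congruence class of $u$
is determined by $\Nrd u\in\Q^\times/N(K^\times)$ and, if $d<0$, the signature.
Condition (a) fixes the signature up to sign if $d<0$, and is void if $d>0$.

For odd $n$, scaling by $\lambda$ multiplies the class of $\Nrd u$ by $\lambda$. If
$d<0$ and two elements have equal signatures, the ratio of their reduced norms is
positive. So $\sigma$ is unique.

For even $n$, the class of $\Nrd u$ is a complete invariant for $K$-isomorphism. It is
unchanged by the automorphism $\Id\otimes\iota$, so it is also a complete invariant for
$\Q$-isomorphism. If $d<0$, its sign is fixed by (a). To see which classes occur, take
$u=\operatorname{diag}(u_1,\dots,u_{n/2})$ with $u_i\in D\otimes K$ symmetric,
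satisfying (a). The reduced norm is a non-degenerate rational quadratic form in four
variables on the symmetric elements of $D\otimes K$. By the Hasse--Minkowski theorem it
represents every positive multiple of $\Nrd u_1$. If $d<0$, changing the sign of the
new element if necessary keeps the signature of $u_1$. If $d>0$, then $N(K^\times)$
contains negative numbers. In both cases the classes that occur form a principal
homogeneous space under $\Q_{>0}/(\Q_{>0}\cap N(K^\times))$. By the Hasse norm theorem
and Hilbert reciprocity, this group is identified with the sets $\Theta$.

{\sc Orthogonal case.} For $n=1$ we have $B=K$ and $\sigma=\Id$. For odd $m$ and odd
$n\ge3$, the involution on $B=M_n(\Q)$ corresponds to a similarity class of quadratic
forms of dimension $n$, with signature fixed up to sign. By Lemma~\ref{lem:Q}(1) and
(F2), these classes correspond to the quaternion algebras over $\Q$ with prescribed
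behaviour at infinity, that is, to their sets of ramified primes.
\end{proof}

For $(r,s)=(1,1)$ and $\dim U=4$ we recover the parametrisation by positive
square-free integers in~\cite{La}. In the cases absent from the table $\sigma$ is
orthogonal. The elements of $\mathcal A(\n)$ are then the similarity classes, up to
automorphisms of $K$, of quadratic forms over $K$ or skew-hermitian forms over
$D\otimes K$ with the prescribed real behaviour. We do not list them by primes; their
invariants are treated in~\cite{LT} and~\cite[Chapter 10]{Sch}.

\begin{proof}[Proof of Theorem~\ref{th:one}]
We count rational structures. For $m=1$ there is one. If $m$ is even, there are
infinitely many choices of $d$. If $m\ge3$ is odd and $n$ is even, there are infinitely
many choices of $\Sigma$. In both cases Lemma~\ref{lem:dS} and
Theorem~\ref{th:rational} give infinitely many rational structures. If $m$ and $n$ are
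odd, Theorem~\ref{th:final} gives infinitely many for $n\ge3$ and one for $n=1$.

It remains to decide when $m\geq3$ is odd and $n=1$. Then $B_\infty=\R$ and
$\sigma_\infty$ is orthogonal, so $r-s\equiv\pm1$ and $m\equiv5,7\pmod8$. The product
$J_{e_1}\cdots J_{e_m}$ over the whole standard basis commutes with $C_0$, so it is a
real scalar. Being symmetric, it forces $m\equiv3\pmod4$. Its square is then
$(-1)^{r+1}$, so $r$ is odd. These congruences leave $(r,s)\equiv(7,0)$ or
$(3,4)\pmod8$. For such signatures the irreducible Clifford modules have dimension
$2^{(m-1)/2}$ and are admissible~\cite[Sections 2.2 and 2.5]{FM2}. So $n=1$ exactly
when $U$ is irreducible.
\end{proof}

\end{document}
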